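# Universal spectral statistics in Wigner-Dyson, chiral and Andreev star graphs: a necessary and sufficient condition on the average

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which averages make the spectral statistics of a star graph universal, in all ten symmetry classes and all their subclasses. The central scattering matrix is drawn once from the invariant measure of its class and then kept fixed. The peripheral scattering matrix $S_P$ is averaged over an arbitrary distribution. For large graphs the local statistics tend to those of the corresponding Gaussian ensemble if and only if $|\mathrm{tr}(1-S_PS_P'^\dagger)|$ diverges in probability for two independent samples. For typical centres this proves the one-parameter form of the Bohigas-Giannoni-Schmit conjecture proposed by Gnutzmann and Seif, under a sharp condition on the parameter. Without such a condition the conjecture fails.

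## I. Introduction

Dyson sorted quantum systems into three classes by their behaviour under time reversal [1]. Symmetries that reflect the spectrum about one point add three chiral and four Andreev classes [2]. In these seven *mirror classes*, random-matrix theory predicts new features within a few level spacings of the mirror point.

Chaotic systems are expected to follow random-matrix theory [3], and quantum graphs [4] are among the simplest models in which to test this. Gnutzmann and Seif [5] constructed star graphs in all ten classes. They found numerically that the form factors are universal when the boundary conditions at all peripheral vertices are random. A single spectrum cannot display the features at the mirror point, and they conjectured that an average over *one* system parameter does. For Wigner-Dyson graphs there are field-theoretic derivations of universality [6], which fall short of a proof [7], and rigorous results on mesoscopic scales [8].

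The closest theorems concern Hermitian random matrices. Cipolloni, Erdős and Schröder [9] proved that an average over $x$ gives universal bulk gaps for $H+xA$, where $H$ is a fixed typical real or complex Wigner matrix. Their window for $x$ has length $N^{-a}$, with a small exponent $a$ for general $A$ and any $a<1$ for $A=1$. Kolupaiev [10] proved independence of the bulk spectra of two correlated matrices down to a factor $N^\epsilon$ above the threshold. Independence of the small singular values of $X-z_1$ and $X-z_2$ is known for $|z_1-z_2|\ge N^{-1/2+\epsilon}$ [11].

Here we give an exact criterion for star graphs. It has no margin $N^\epsilon$, allows any distribution of peripheral conditions, and holds at the mirror point of every class. On $B$ bonds it has three consequences.

- Random phases on $b$ bonds suffice exactly when $b\to\infty$, however slowly.
- In the mirror classes, one parameter acting with unit strength on all bonds suffices exactly when its range is much larger than $B^{-1/2}$.
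- A parameter acting on a bounded number of bonds never suffices, whatever the centre.

The sufficiency statements hold for all centres outside a set of vanishing invariant measure. They do not decide the case of the particular Fourier centre of [5], and our centres may mix the components of the wave function. As in [5], all bonds have the same length. Unlike [9–11], we use the invariance of the ensemble and obtain no rate of convergence.

The proof builds on three known ideas.

- Compact symmetric spaces form projective systems [12,13].
- Large eigenvalues can be read off from a corner of a matrix [14].
- Spherical functions of infinite-dimensional groups are multiplicative [15].

We prove the versions we need. The new step combines them into a decay theorem for parametric correlations, analogous to the Howe-Moore theorem [16]. For two-level functions in the Wigner-Dyson classes, the role of the eigenphases of the relative scattering matrix was found by field theory in [17].

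Section II describes the scattering matrices. Section III recalls the random-matrix results that we use and states two theorems. Section IV reduces local statistics to a few channels, and Section V treats parametric correlations. Section VI proves the criterion and applies it.

## II. Scattering matrices in the ten symmetry classes

A star graph has $B$ bonds of length $L$, each carrying a bounded number of wave components. This gives $N$ channels in total. The spectrum is determined by
$$\det(1-e^{2ikL}S_PS_C)=0,$$
where $S_C$ describes the centre and $S_P=\bigoplus_b\sigma_b$ the peripheral vertices. Both matrices are unitary and obey those of the relations
$$\mathcal TS\mathcal T^{-1}=S^\dagger,\qquad \mathcal CS\mathcal C^{-1}=S,\qquad \mathcal PS\mathcal P^{-1}=S^\dagger \tag{1}$$
that define the class [5]. The operators $\mathcal T$ and $\mathcal C$ are anti-unitary and $\mathcal P$ is unitary.

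### A. Cells and symmetric spaces

We group the channels into $n$ identical cells and a remainder:
$$\mathcal V_n=\mathcal V_0\oplus(\mathbb C^d\otimes\mathbb C^n),\qquad N=N_0+dn .$$
The symmetry operators preserve $\mathcal V_0$ and act in the same way on every cell. Each bond carries whole cells, and one bond also carries $\mathcal V_0$. The remainder fixes the subclass $\nu$ and forces $N_0$ zero modes. The class and $\nu$ stay fixed as $n\to\infty$.

Let $\mathfrak h_n$ be the space of Hermitian matrices that commute with $\mathcal T$ and anticommute with $\mathcal C$ and $\mathcal P$, where present. All our scattering matrices belong to $\mathcal M_n=\exp(i\mathfrak h_n)$.

| class | $\mathcal M_n$ | $K_n^\circ$ | $d$ | $N_0$ |
|---|---|---|---|---|
| A | $U(n)$ | $U(n)$ | 1 | 0 |
| AI | $U(n)/O(n)$ | $SO(n)$ | 1 | 0 |
| AII | $U(2n)/Sp(n)$ | $Sp(n)$ | 2 | 0 |
| AIII | $U(2n+\nu)/U(n+\nu)\times U(n)$ | $U(n+\nu)\times U(n)$ | 2 | $\nu$ |
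| BDI | $O(2n+\nu)/O(n+\nu)\times O(n)$ | $SO(n+\nu)\times SO(n)$ | 2 | $\nu$ |
| CII | $Sp(2n+\nu)/Sp(n+\nu)\times Sp(n)$ | $Sp(n+\nu)\times Sp(n)$ | 4 | $2\nu$ |
| C | $Sp(n)$ | $Sp(n)$ | 2 | 0 |
| CI | $Sp(n)/U(n)$ | $U(n)$ | 2 | 0 |
| BD | $SO(2n+\nu)$ | $SO(2n+\nu)$ | 2 | $\nu$ |
| DIII | $SO(4n+2\nu)/U(2n+\nu)$ | $U(2n+\nu)$ | 4 | $2\nu$ |

Here $\nu\ge0$ in the chiral classes, $\nu\in\{0,1\}$ in BD and DIII, and $Sp(n)\subset U(2n)$.

Let $G_n\subset U(N)\times U(N)$ be the compact connected group with Lie algebra $\{(X+iH,X-iH)\}$. Here $H\in\mathfrak h_n$, and $X$ is anti-Hermitian and commutes with the symmetry operators. The group acts transitively on $\mathcal M_n$ by
$$(a,b)\cdot S=aSb^{-1}.$$
The invariant probability measure is the *circular ensemble*. The stabilizer $K_n$ of $S=1$ acts by conjugation, and $K_n^\circ$ is its identity component. For $m\le n$ we have $G_m\subset G_n$, acting trivially on the last $n-m$ cells.

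Fix a Hamiltonian $h$ of the class on one cell with $h^2=1$. We take $h=1$ in the Wigner-Dyson classes, while $h$ is traceless in the mirror classes. Let $h_j$ be its copy on cell $j$, and put
$$H(\theta)=\sum_j\theta_jh_j,\qquad \alpha(\theta)=\big(e^{iH(\theta)/2},e^{-iH(\theta)/2}\big)=\prod_j\alpha_j(\theta_j).$$

We write $\|\cdot\|$ for the Hilbert-Schmidt norm of a matrix, and $C,c$ for positive constants independent of $n$. The following facts are standard for large $n$ [18–20].

**(S1)** Every element of $\mathcal M_n$ is $ke^{iH(\theta)}k^{-1}$ with $k\in K_n^\circ$ and $|\theta_j|\le\pi$. Hence $G_n=K_n\{\alpha(\theta)\}K_n$. The real rotations $1\otimes SO(n)$ of the cells lie in $K_n^\circ$. In the mirror classes $h_1$ is $K_n$-conjugate to $-h_1$.

**(S2)** The traceless part $\mathfrak h_n^\circ$ of $\mathfrak h_n$ is irreducible under $K_n^\circ$ and has dimension of order $n^2$.

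**(S3)** Under $K_n^\circ$, the space $\mathcal V_n$ is irreducible or a sum of two inequivalent irreducible spaces. Let $k$ be Haar distributed on $K_n^\circ$. Its matrix elements are $O(n^{-1/2})$ in every $L^q$. For an orthonormal basis $X_a$ of the Lie algebra, the Poincaré inequality holds:
$$\operatorname{Var}\phi(k)\le \frac Cn\,\mathbb E\sum_a|X_a\phi|^2 . \tag{2}$$

**(S4)** A unitary solution of (1) lies in $\mathcal M_n$ exactly when $\ker(1-S)$ has the same index as $\mathcal V_0$. The index is the trace of $\mathcal P$ on the subspace in the chiral classes, and its dimension modulo $d$ in BD and DIII. In the other five classes there is no condition.

### B. Relative angles of two peripheries

Given $S_P$, choose $\gamma=(a,b)\in G_n$ with $ab^{-1}=S_P^\dagger$. Then $S_PS_C$ is conjugate to $\gamma^{-1}\cdot S_C$. Choose $\gamma'$ in the same way for $S_P'$, and write $\gamma^{-1}\gamma'=k\,\alpha(\theta)k'$. We call $\theta\in[-\pi,\pi]^n$ the *relative angles*. The matrix $S_PS_P'^\dagger$ has the same eigenvalues as $e^{iH(\theta)}$.

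Suppose that $S_C$ has the circular distribution. Then so does $U=k^{-1}\gamma^{-1}\cdot S_C$, and
$$\operatorname{spec}S_PS_C=\operatorname{spec}U,\qquad \operatorname{spec}S_P'S_C=\operatorname{spec}\,\alpha(\theta)^{-1}\!\cdot U. \tag{3}$$

We measure the separation of two peripheries by
$$\Delta=\big|\mathrm{tr}(1-S_PS_P'^\dagger)\big|\asymp\|H(\theta)\|^2+|\mathrm{tr}\,H(\theta)|. \tag{4}$$
The comparison follows from $1-\cos t\asymp t^2$ and $|\sin t-t|\le Ct^2$ on $[-\pi,\pi]$. In the mirror classes the trace is real, so $\Delta=\frac12\|S_P-S_P'\|^2$.

## III. Universal spectral statistics

### A. Local observables

To each eigenvalue $e^{i\vartheta}$ of $U$, with $\vartheta\in(-\pi,\pi]$, assign the level
$$x=\frac{N\vartheta}{2\pi g}.$$
Here $g=2$ in the presence of Kramers' degeneracy and $g=1$ otherwise. For $U=S_PS_C$ these levels are the unfolded wave numbers, up to a sign. In the Wigner-Dyson classes any other reference wave number can be absorbed in $S_P$.

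Let $\Xi_U$ be the counting measure of the levels, with Kramers pairs counted once and the forced zero modes omitted. A *local observable* is a real function
$$f(\Xi)=\Phi\big(\Xi(w_1),\dots,\Xi(w_r)\big),\qquad \Xi(w)=\int w\,d\Xi .$$
The $w_i$ are continuous with compact support, and $\Phi$ is continuous with polynomial growth. These observables determine the law of the levels and all their correlation functions. We call $f$ *smooth* if $\Phi$ and the $w_i$ are $C^1$ with compact support.

### B. Results from random-matrix theory

We use three known results.

**(R1)** For the circular ensemble, $\Xi_U$ converges in law to the limit process $\Xi_\infty$ of the Gaussian ensemble of the same class and subclass. This is a sine process in the Wigner-Dyson classes and a mirror-symmetric Bessel process otherwise. Each moment of the number of levels in a bounded interval is bounded uniformly in $n$ [19,21]. Thus $\mathbb Ef(\Xi_U)\to\mathbb Ef(\Xi_\infty)$ for every local observable.

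**(R2)** The three sine processes are mixing under translations. This follows from their determinantal and Pfaffian formulas [21]; see also [22].

**(R3)** For all $\ell,\epsilon>0$ there is a bounded interval $I$ with
$$\sup_y\mathbb P\big(|\Xi_\infty(I)-y|\le\ell\big)<\epsilon .$$
For the sine processes this follows from the central limit theorem of Costin and Lebowitz [23]. For the Bessel processes one moves $I$ far from the origin, where their kernels tend to the sine kernels [21].

### C. The averaging criterion

Let $\mathsf P_n$ be any probability distribution of $S_P$ on $\mathcal M_n$, chosen without reference to $S_C$. The averaged observable
$$\langle f\rangle_n=\int f(\Xi_{S_PS_C})\,\mathsf P_n(dS_P)$$
still depends on the centre. We draw the centre from the circular ensemble. By (3) and (R1), a further average over the centre would always give the universal answer. The question is whether one fixed centre does.

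**Theorem 1.** *In every class and subclass the following are equivalent as $n\to\infty$.*

1. *For independent $S_P,S_P'$ with law $\mathsf P_n$, $\Delta\to\infty$ in probability.*
2. *For every local observable, $\langle f\rangle_n\to\mathbb Ef(\Xi_\infty)$ in mean square with respect to the centre.*
3. *For every bounded local observable, the same convergence holds in probability.*

When these statements hold we call the average *universal*. The proof rests on the following description of parametric correlations. For a probability distribution $p=(p_l)$ on $\mathbb Z$, write $\hat p(t)=\sum_lp_le^{ilt}$.

**Theorem 2.** *For every local observable $f$ there is a finite measure $\rho_f$ on the set of probability distributions on $\mathbb Z$ such that*
$$\operatorname{Cov}_{S_C}\big(f(\Xi_{S_PS_C}),f(\Xi_{S_P'S_C})\big)=\psi_f(\theta)+o(1),\qquad \psi_f(\theta)=\int\prod_j\hat p(\theta_j)\,\rho_f(dp). \tag{5}$$
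*The error tends to zero as $n\to\infty$, uniformly in $S_P$ and $S_P'$. Moreover, $\psi_f(\theta)\to0$ as $\Delta\to\infty$, uniformly in $n$.*

## IV. Level velocities and reduced scattering matrices

In this section $U$ has the circular distribution and $n$ is large. By (S1) we may write
$$U=kDk^{-1},\qquad D=e^{iH(\vartheta)},$$
with $k$ Haar distributed on $K_n^\circ$ and independent of $D$.

### A. Level velocities

**Lemma 1.** *(a) Let $H\in\mathfrak h_n$ and $U_t=e^{itH/2}Ue^{itH/2}$. Let $w\in C^1$ be supported in $|x|<N/2g$, and let $q\in\{1,2\}$. Then*
$$\|\Xi_{U_1}(w)-\Xi_U(w)\|_{L^q}\le C\big(\|H\|+|\mathrm{tr}H|\big)\,\|\Xi_U(|w'|)\|_{L^q}.$$
*(b) For every interval $I$, $\mathbb E\,\Xi_U(I)\le C|I|$.*

*Proof.* Each $U_t$ has the circular distribution, so it suffices to study velocities at $t=0$. First-order perturbation theory gives
$$\dot\vartheta_j=d^{-1}\mathrm{tr}(kh_jk^{-1}H).$$
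By (S2) and Schur's lemma, with $\circ$ denoting the traceless part,
$$d^2\,\mathbb E[\dot\vartheta_j^2\mid D]=\frac{(\mathrm{tr}\,h_j)^2(\mathrm{tr}H)^2}{N^2}+\frac{\|h_j^\circ\|^2\|H^\circ\|^2}{\dim\mathfrak h_n^\circ}. \tag{6}$$
Each unfolded velocity therefore has conditional $L^2$ norm at most $C(\|H\|+|\mathrm{tr}H|)$. Now apply Minkowski's inequality, first to the sum over levels given $D$ and then to the integral over $t$. This proves (a).

For (b) take $H=h_1$. Equation (6) gives $\mathbb E[\dot\vartheta_j^2\mid D]\ge cn^{-2}$. The velocity is a signed sum of boundedly many squared moduli of matrix elements of $k$. So (S3) gives $\mathbb E[\dot\vartheta_j^4\mid D]\le Cn^{-4}$. By Hölder's inequality,
$$\mathbb E[\,|\dot\vartheta_j|\mid D]\ge c/n. \tag{7}$$

The matrix $U_t$ is conjugate to $e^{ith_1}U$. The function $\det(e^{iE}-e^{ith_1}U)$ is a trigonometric polynomial in $t$ of degree at most $d$. It can vanish identically only if $e^{iE}\in\operatorname{spec}U$. For almost every $E$, the eigenphases therefore cross $E$ at most $2d$ times during $0\le t<2\pi$. Integrating over $E$ in an arc $J$ gives
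$$\int_0^{2\pi}\sum_{\vartheta(t)\in J}|\dot\vartheta(t)|\,dt\le2d|J|.$$
Take expectations and use (7). The mean number of eigenphases in $J$ is then at most $Cn|J|$, which is (b). ∎

### B. Reduction to fewer channels

Let $m\le n$, and let $\Pi$ be the projector on $\mathcal V_m$. Almost surely $Z=\ker(1-U)$ equals $k\mathcal V_0$. The map $\Pi$ is injective on $k\mathcal V_0$ at $k=1$, and hence for almost every $k$ by analyticity.

Write $U$ in blocks with respect to $\mathcal V_m\oplus\mathcal V_m^\perp$. A fixed vector of $U_{22}$ is a fixed vector of $U$ in $\mathcal V_m^\perp$. So $1-U_{22}$ is almost surely invertible, and we can close the last $n-m$ cells:
$$U'=R_m(U)=U_{11}+U_{12}(1-U_{22})^{-1}U_{21}.$$
Equivalently,
$$U'\xi=\eta\quad\Longleftrightarrow\quad U(\xi+\zeta)=\eta+\zeta\ \text{ for some }\zeta\in\mathcal V_m^\perp. \tag{8}$$

Relation (8) shows that $U'$ is unitary, that it obeys (1), and that $\ker(1-U')=\Pi Z$. It also shows that $R_m$ commutes with the action of $G_m$, and that $R_mR_{m'}=R_m$ for $m\le m'$.

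Since $\Pi$ commutes with the symmetry operators, $\Pi Z$ has the same index as $Z$. By (S4), $U'\in\mathcal M_m$. Its law is $G_m$-invariant, so *$U'$ has the circular distribution on $\mathcal M_m$*. This is the projective system of [12,13].

Define $W(U)=i(U+1)(U-1)^{-1}$ on $Z^\perp$ and $W(U)=0$ on $Z$. On $Z^\perp$ its eigenvalues are $\cot(\vartheta/2)$. Let $\Pi'$ be the projector on $\mathcal V_m\ominus\Pi Z$. We claim that, as operators on $\mathcal V_m$,
$$W(U')=\Pi'\,W(U)\,\Pi'. \tag{9}$$
Indeed, put $\chi=\xi+\zeta$ in (8). Then
$$(U-1)\chi=(U'-1)\xi,\qquad \Pi(U+1)\chi=(U'+1)\xi .$$
The vectors $(U'-1)\xi$ fill the range of $\Pi'$, and $\Pi'Z=0$. So the two sides of (9) agree on the range of $\Pi'$. Both vanish on $\Pi Z$.

**Lemma 2.** *For every local observable,*
$$\lim_{m\to\infty}\ \sup_{n\ge m}\ \mathbb E\big|f(\Xi_U)-f(\Xi_{R_m(U)})\big|^2=0 .$$

*Proof.* Consider any sequence with $n\ge m\to\infty$. Fix $R>1$ and split $W(U)=W_1+W_2$, where $W_1$ is the spectral part belonging to the levels $|x|\le R$. By Lemma 1(b), the rank of $W_1$ and $\|W_1\|_{\rm op}/n$ are bounded in probability. Lemma 1(b) also gives
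$$\mathbb E\|W_2\|^2/n^2\le C\int_R^\infty x^{-2}dx= C/R. \tag{10}$$

We use two identities. First, by (S3), $\mathbb E\,k^{-1}\Pi k$ acts on each irreducible subspace as a scalar $\frac mn(1+O(1/m))$. Second, the $X_a$ extend to an orthonormal basis of all complex matrices. Hence
$$\sum_a\|YX_aY'\|^2\le\|Y\|^2\|Y'\|^2\qquad\text{for all }Y,Y'. \tag{11}$$

*The part $W_1$.* For unit vectors $u,u'$ put $\phi(k)=\langle ku|\Pi ku'\rangle$. By (11),
$$\sum_a|X_a\phi|^2\le2\|\Pi ku\|^2+2\|\Pi ku'\|^2 .$$
So (2) gives $\operatorname{Var}\phi\le Cm/n^2$, and therefore
$$\frac nm\,\phi(k)=\langle u|u'\rangle+O(m^{-1/2})\quad\text{in }L^2 .$$

Let $u$ run through an orthonormal set of eigenvectors of $D$ for the zero modes and the levels $|x|\le R$. The vectors $\sqrt{n/m}\,\Pi ku$ are then asymptotically orthonormal. In particular, those of the nonzero levels are asymptotically orthogonal to $\Pi Z$. They remain asymptotically orthonormal when $\Pi$ is replaced by $\Pi'$. The nonzero eigenvalues of $\Pi'W_1\Pi'/m$ therefore differ from those of $W_1/n$ by $o(1)$ in probability.

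*The part $W_2$.* We have $k^{-1}W_2k\in\mathfrak h_n$, and this matrix depends only on $D$. By (S2), the conditional mean of $W_2$ given $D$ is the scalar $\tau=\mathrm{tr}W_2/N$. By (11),
$$\sum_a\|\Pi[X_a,W_2]\Pi\|^2\le Cm\|W_2\Pi\|^2 .$$
Applying (2) to the entries of $\Pi W_2\Pi$ gives
$$\mathbb E\big[\|\Pi W_2\Pi-\tau\Pi\|^2\mid D\big]\le C\frac{m^2}{n^2}\|W_2\|^2. \tag{12}$$

In the mirror classes $\tau=0$. In the Wigner-Dyson classes the law of $U$ is invariant under a common shift of all eigenphases. By Boole's lemma, $\mathrm{tr}W(U)/N$ then has the standard Cauchy distribution. Since $\mathrm{tr}W_1/N$ is bounded in probability, so is $\tau$.

In either case $\tau/m\to0$ in probability. By (10) and (12), $\|\Pi'W_2\Pi'\|_{\rm op}/m$ is bounded by a term tending to zero in probability plus a term of $L^2$ norm at most $CR^{-1/2}$.

*Conclusion.* Combine (9) with Weyl's perturbation inequality. Let $m\to\infty$ and then $R\to\infty$. For every fixed $j$, the $j$th largest eigenvalues of $W(U')/m$ and $W(U)/n$ differ by $o(1)$ in probability. The same holds for the $j$th smallest.

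A level $x$ corresponds to the eigenvalue $n^{-1}\cot(\pi gx/N)$, which tends to $d/(\pi gx)$. By Lemma 1(b), the levels in a bounded interval are bounded in number and bounded away from zero, in probability. Hence $\Xi_{U'}(w)-\Xi_U(w)\to0$ in probability for every continuous $w$ of compact support. The moment bounds in (R1) give the stated convergence in mean square. ∎

## V. Parametric correlations

This section proves Theorem 2.

### A. One Hilbert space for all graph sizes

Composition with $R_m$ embeds $L^2(\mathcal M_m)$ isometrically in $L^2(\mathcal M_n)$. Let $\mathcal H$ be the completion of the union of these spaces. The formula $\pi(\gamma)F=F\circ\gamma^{-1}$ is compatible with the embeddings. It defines a unitary representation of $\bigcup_nG_n$ on $\mathcal H$, strongly continuous on each $G_n$.

Let $\mathcal H_0$ be the subspace fixed by all the $K_n$, and let $Q$ be the projector on it. Put
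$$v_n(U)=f(\Xi_U)-\mathbb Ef(\Xi_U)\in L^2(\mathcal M_n).$$
By Lemma 2 the $v_n$ converge to a vector $v$. Since $v_n$ is $K_n$-invariant, $v\in\mathcal H_0$. Also, $v$ is orthogonal to the constants.

By (3), the covariance in (5) equals $\langle v_n|\pi(\alpha(\theta))v_n\rangle$. It differs from
$$\psi_f(\theta):=\langle v|\pi(\alpha(\theta))v\rangle \tag{13}$$
by at most $(\|v\|+\|v_n\|)\|v-v_n\|$. This bound does not depend on $\theta$.

### B. The product formula

Let $A(t)=Q\pi(\alpha_1(t))Q$, an operator on $\mathcal H_0$. Rotations of the cells show that any $\alpha_j$ may replace $\alpha_1$ here.

**Lemma 3.** $\;Q\pi(\alpha(\theta))Q=\prod_jA(\theta_j)$.

*Proof.* Fix $t$ and $u\in\mathcal H_0$, and put $u_j=\pi(\alpha_j(t))u$. By rotations of the cells, $\langle u_i|u_j\rangle$ takes the same value for all $i\ne j$. So the averages
$$J^{-1}\sum_{j=r+1}^{r+J}u_j$$
converge in norm as $J\to\infty$, and the limit does not depend on $r$.

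The group $K_r$ commutes with $\alpha_j$ for $j>r$, so it fixes these averages. The limit thus lies in $\mathcal H_0$. Applying $Q$ shows that it equals $A(t)u$.

Now let $\gamma\in G_r$. The vector $Q\pi(\gamma)u_j$ is the same for all $j>r$, because rotations of those cells commute with $\gamma$. Averaging over $j$ gives
$$Q\pi(\gamma\alpha_{r+1}(t))u=Q\pi(\gamma)A(t)u .$$
The lemma follows by induction on the number of cells. ∎

Exchanging two cells in Lemma 3 shows that the $A(t)$ commute. The function $A(t)$ is continuous and positive definite, with $A(0)=1$. It has period $2\pi$, since $\alpha_1(2\pi)\in K_1$. Therefore
$$A(t)=\sum_{l\in\mathbb Z}e^{ilt}E_l,$$
where the $E_l\ge0$ commute and $\sum_lE_l=1$.

Let $\rho_f$ be the joint spectral measure of the $E_l$ in the vector $v$. It is carried by sequences $p=(p_l)$ with $p_l\ge0$ and $\sum_l p_l=1$. In this spectral representation $A(t)$ is multiplication by $\hat p(t)$. Equation (13) and Lemma 3 now give (5). In the mirror classes (S1) implies $A(t)=A(-t)$, so $\hat p$ is even.

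### C. Decay of correlations

Smooth observables are dense among local observables in $L^2(\Xi_\infty)$. By (R1), the map $f\mapsto v$ is a contraction from this space to $\mathcal H$. By (13) we may therefore assume that $f$ is smooth. We write $\rho=\rho_f$.

**Step 1: bounded perturbations.** Lemma 1(a) and (R1) give $\|\pi(\alpha_1(t))v-v\|\le C|t|$. Equivalently,
$$2\int\big(1-\mathrm{Re}\,\hat p(t)\big)\,\rho(dp)\le C^2t^2 .$$
By Fatou's lemma, $\rho$-almost every $p$ has a finite mean $\mu(p)$ and a finite variance $s(p)$. For such $p$,
$$\hat p(t)e^{-i\mu(p) t}=1-\tfrac12s(p)t^2+o(t^2).$$

Consider a sequence of vectors $\theta$ with $\sum_j\theta_j^2$ bounded. Order their entries by decreasing modulus, so that $\theta_j^2\le C/j$. Pass to a subsequence along which $\theta_j\to\theta_j^*$ for every $j$, and $\sum_j\theta_j^2\to\lambda+\sum_j\theta_j^{*2}$. Then
$$\prod_j\hat p(\theta_j)e^{-i\mu(p)\theta_j}\longrightarrow \Gamma(p):=e^{-\lambda s(p)/2}\prod_j\hat p(\theta_j^*)e^{-i\mu(p)\theta_j^*}.$$
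Dominated convergence gives
$$\psi_f(\theta)=\int e^{i\mu(p)\sum_j\theta_j}\,\Gamma(p)\,\rho(dp)+o(1). \tag{14}$$

**Step 2: translations in the Wigner-Dyson classes.** Take $\theta_j=t/n$ for $j\le n$. This shifts every level by $t/2\pi$, and (14) holds with $\Gamma=1$. By (5) and (R1),
$$\int e^{it\mu(p)}\rho(dp)$$
is the covariance of $f$ and its translate in the sine process. By (R2) it tends to zero as $|t|\to\infty$.

This has two consequences. First, by Wiener's lemma, the distribution of $\mu$ under $\rho$ has no atoms. Second, for every bounded measurable $\Gamma$,
$$\int e^{it\mu(p)}\,\Gamma(p)\,\rho(dp)\to0\qquad(|t|\to\infty). \tag{15}$$
To see (15), replace $\Gamma$ by its conditional expectation given $\mu$. Then approximate that function in $L^1$ by trigonometric polynomials in $\mu$.

**Step 3: point masses carry no weight.** We show that $\rho$ gives measure zero to the distributions $p=\delta_l$. In the Wigner-Dyson classes this follows from Step 2, because $\mu(\delta_l)=l$.

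In the mirror classes evenness leaves only $p=\delta_0$. Let $u$ be the corresponding spectral component of $v$. Then $A(t)u=u$. Since $\pi$ is unitary and $Q$ is a projector, $\pi(\alpha_j(t))u=u$ for all $j$ and $t$. By (S1), $u$ is fixed by every $G_n$.

The projection of $u$ on $L^2(\mathcal M_n)$ is thus invariant under a transitive group, so it is constant. Hence $u$ is constant, and $\rho(\{\delta_0\})=\langle u|v\rangle=0$.

**Step 4: periodic distributions carry no weight.** Fix integers $r$ and $q\ge2$. Let $\Omega$ be the set of $p$ supported in $r+q\mathbb Z$. Suppose that the spectral component $u$ of $v$ on $\Omega$ is nonzero.

At $t_0=2\pi/q$ we have $A(t_0)u=e^{irt_0}u$. As in Step 3, this implies $\pi(\alpha_1(t_0))u=e^{irt_0}u$. The stabilizer in $G_2$ of the line $\mathbb Cu$ is therefore a closed subgroup containing $K_2$ and $\alpha_1(t_0)$.

Let $e_{ij}$ denote the matrix units on the cell index, and put
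$$X=1\otimes(e_{12}-e_{21}),\qquad Y=h\otimes(e_{12}+e_{21}).$$
Since $h^2=1$,
$$e^{\pm it_0h_1/2}Xe^{\mp it_0h_1/2}=\cos(t_0/2)\,X\pm i\sin(t_0/2)\,Y .$$
Here $\sin(t_0/2)\ne0$. The Lie algebra of the stabilizer contains $(X,X)$ and its conjugate by $\alpha_1(t_0)$, so it contains $(iY,-iY)$.

A rotation of the two cells by $\pi/4$ turns $Y$ into $h_1-h_2$. Thus $\alpha_1(t)\alpha_2(-t)$ preserves $\mathbb Cu$ for every $t$. By Lemma 3, $A(t)A(-t)$ multiplies $u$ by a number of modulus one.

It follows that, for almost every $p\in\Omega$, $|\hat p(t)|=1$ for all rational $t$. Such a $p$ is a point mass. Step 3 then gives $\rho(\Omega)=0$, a contradiction.

There are only countably many pairs $(r,q)$. So for almost every $p$ we have $s(p)>0$ and $|\hat p(t)|<1$ for $0<|t|\le\pi$. By continuity there is $c(p)>0$ with
$$|\hat p(t)|\le e^{-c(p)t^2},\qquad |t|\le\pi. \tag{16}$$

**Step 5: conclusion.** Take any sequence of vectors $\theta$, of arbitrary lengths, with $\Delta\to\infty$. By (4), every subsequence has a further subsequence of one of two types.

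- If $\sum_j\theta_j^2\to\infty$, then (16) and dominated convergence give $\psi_f\to0$.
- If $\sum_j\theta_j^2$ stays bounded, then $|\mathrm{tr}H(\theta)|\to\infty$. This can happen only in a Wigner-Dyson class. There (14) and (15) give $\psi_f\to0$.

This completes the proof of Theorem 2. ∎

## VI. Averages over star graphs in all symmetry classes

### A. Proof of the criterion

**1 implies 2.** By (3) and (R1), the mean of $\langle f\rangle_n$ over the centre tends to $\mathbb Ef(\Xi_\infty)$. By Theorem 2 its variance is
$$\iint\psi_f(\theta)\,\mathsf P_n(dS_P)\,\mathsf P_n(dS_P')+o(1).$$
The integrand is bounded and tends to zero in probability. So the variance tends to zero.

**2 implies 3.** This is immediate.

**3 implies 1.** Suppose that statement 1 fails. Along a subsequence there are then constants $M,c>0$ and matrices $S_P^0$ such that
$$\mathcal B=\{S_P:\Delta(S_P,S_P^0)\le M\}$$
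satisfies $\mathsf P_n(\mathcal B)\ge c$.

For an interval $I$, choose a $C^1$ function $w$ that equals one on $I$ and falls monotonically to zero within distance one on each side. Then $\int|w'|=2$. Put $y(S_P)=\Xi_{S_PS_C}(w)$. By (3), (4) and both parts of Lemma 1,
$$\mathbb E_{S_C}|y(S_P)-y(S_P^0)|\le C_M\qquad(S_P\in\mathcal B)$$
for large $n$. The constant $C_M$ does not depend on $I$.

Apply Markov's inequality first in $S_C$ and then in $S_P$. For a set of centres of measure at least $1/2$,
$$\mathsf P_n\{|y(S_P)-y(S_P^0)|\le4C_M\}\ge c/2. \tag{17}$$

On the other hand, $\Xi_\infty(w)-\Xi_\infty(I)$ is nonnegative, and its mean is bounded independently of $I$ by Lemma 1(b). By (R3) we can choose $I$ so that $\Xi_\infty(w)$ falls in any given interval of length $8C_M+2$ with probability less than $c/4$.

Statement 3 says that the law of $y$ under $\mathsf P_n$ converges weakly to the law of $\Xi_\infty(w)$, in probability over the centre. This contradicts (17). ∎

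Under the equivalent conditions of Theorem 1, the first-order form factor of [5] also converges in probability once it is averaged against a smooth, compactly supported function of time. That quantity is a linear statistic with a rapidly decreasing test function, and Lemma 1(b) controls its tail.

### B. Independent disorder at the peripheral vertices

**Corollary 1.** *Let the vertex matrices $\sigma_b$ be independent, with arbitrary distributions. In all ten classes the average is universal if and only if*
$$\Sigma=\sum_b\mathbb E\|\sigma_b-\mathbb E\sigma_b\|^2\to\infty .$$

*Proof.* The variables $Y_b=\mathrm{tr}(1-\sigma_b\sigma_b'^\dagger)$ are independent. They satisfy
$$\mathbb EY_b=\mathbb E\|\sigma_b-\mathbb E\sigma_b\|^2,\qquad |Y_b|^2\le C\|\sigma_b-\sigma_b'\|^2=2C\,\mathrm{Re}\,Y_b .$$
Their sum therefore has mean $\Sigma$ and variance at most $2C\Sigma$. By Chebyshev's inequality, $\Delta=|\sum_bY_b|$ diverges in probability exactly when $\Sigma\to\infty$. ∎

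Random phases or signs of the kind used in [5] thus give universal statistics for a typical fixed centre. It is enough to randomize any diverging number of vertices.

### C. Averages over one system parameter

Let $H_0,V\in\mathfrak h_n$ be block diagonal with respect to the bonds. Consider
$$S_P(t)=e^{iH_0/2}e^{itV}e^{iH_0/2},$$
with $t$ uniform on $[0,T]$. The quantities $H_0$, $V$ and $T$ may all depend on $n$.

**Corollary 2.** *In the seven mirror classes this average is universal if and only if*
$$\mathrm{tr}\min(1,T^2V^2)\to\infty .$$
*In the Wigner-Dyson classes, for $T\|V\|_{\rm op}\le\pi$, it is universal if and only if*
$$T^2\,\mathrm{tr}V^2+T\,|\mathrm{tr}V|\to\infty .$$

*Proof.* With $z=t-t'$ we have $\Delta=|\mathrm{tr}(1-e^{izV})|$. The second statement follows from (4), since $z/T$ has a fixed continuous distribution on $[-1,1]$.

For the first, let $V_i$ be the nonzero eigenvalues of $V$. Put $\omega_i=\min(1,T^2V_i^2)$ and $\omega=\sum_i\omega_i$. Then
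$$\Delta=\sum_i(1-\cos zV_i)\le2\omega,$$
which gives necessity.

The density of $z$ is at most $1/T$ on $[-T,T]$. Hence, for $0<\epsilon<1$,
$$\mathbb P(1-\cos zV_i\le\epsilon\omega_i)\le C\sqrt\epsilon .$$
If $\Delta\le\epsilon\omega/2$, the indices for which this event occurs carry at least half of the weight $\omega$. Markov's inequality gives $\mathbb P(\Delta\le\epsilon\omega/2)\le2C\sqrt\epsilon$. This proves sufficiency. ∎

In a mirror class, a parameter that acts with unit strength on $b$ bonds therefore needs exactly $b\min(1,T^2)\to\infty$. For $b=B$ the threshold is $T\sim B^{-1/2}$. In a Wigner-Dyson class, $V=1$ is an average over the wave number, and any window containing a diverging number of levels suffices.

### D. Averages that fail for every centre

**Proposition.** *Suppose that $S_P$ varies only on a bounded number of bonds. Then no sequence of centres gives the random-matrix limit for all bounded local observables.*

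*Proof.* Any two of the matrices $S_PS_C$ differ by a matrix of rank at most some fixed $r$. The number of eigenvalues of a unitary $U$ in an arc centred at $e^{i\varphi}$ is the number of eigenvalues of $\mathrm{Re}(e^{-i\varphi}U)$ above a threshold. The quadratic forms of the two matrices agree on a subspace of codimension at most $r$. By the min-max principle, the two counts differ by at most $r$.

Take $w$ as in Section VI A. Since
$$\Xi(w)=\int_0^1\Xi(\{w>s\})\,ds,$$
the variable $\Xi(w)$ is confined to an interval of length $r$, whatever $I$ is. This is incompatible with (R3). ∎

In particular, the conjecture of [5] fails for the Fourier graphs themselves if the one parameter is the phase at a single vertex. Some hypothesis on the parameter is therefore needed. For typical centres, Theorem 1 shows that the exact hypothesis is the divergence of $\Delta$.

## References

1. F. J. Dyson, J. Math. Phys. **3**, 1199 (1962).
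2. J. J. M. Verbaarschot, Phys. Rev. Lett. **72**, 2531 (1994); A. Altland and M. R. Zirnbauer, Phys. Rev. B **55**, 1142 (1997).
3. O. Bohigas, M. J. Giannoni and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).
4. T. Kottos and U. Smilansky, Phys. Rev. Lett. **79**, 4794 (1997).
5. S. Gnutzmann and B. Seif, *Universal spectral statistics in Wigner-Dyson, chiral and Andreev star graphs I*, arXiv:nlin/0309049.
6. S. Gnutzmann and A. Altland, Phys. Rev. Lett. **93**, 194101 (2004); Z. Pluhař and H. A. Weidenmüller, Phys. Rev. Lett. **112**, 144102 (2014).
7. G. Berkolaiko and S. Gnutzmann, arXiv:2604.12690.
8. A. Maltsev and M. Osman, arXiv:2607.02356.
9. G. Cipolloni, L. Erdős and D. Schröder, *Quenched universality for deformed Wigner matrices*, arXiv:2106.10200.
10. O. Kolupaiev, *Spectral independence of almost fully correlated random matrices*, arXiv:2503.21472.
11. G. Cipolloni, L. Erdős and D. Schröder, arXiv:1912.04100; P. Bourgade, G. Cipolloni and J. Huang, arXiv:2409.02902.
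12. D. Pickrell, J. Funct. Anal. **70**, 323 (1987); Yu. A. Neretin, Duke Math. J. **114**, 239 (2002).
13. G. Olshanski, *The problem of harmonic analysis on the infinite-dimensional unitary group*, arXiv:math/0109193.
14. A. Borodin and G. Olshanski, Commun. Math. Phys. **223**, 87 (2001); T. Tao and V. Vu, Geom. Funct. Anal. **20**, 260 (2010); P. Bourgade, J. Najnudel and A. Nikeghbali, arXiv:1102.2633.
15. G. Olshanski, in *Representation of Lie Groups and Related Topics* (Gordon and Breach, 1990), p. 269.
16. R. Howe and C. C. Moore, J. Funct. Anal. **32**, 72 (1979).
17. F. M. Marchetti, I. E. Smolyarenko and B. D. Simons, arXiv:cond-mat/0304691.
18. S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces* (Academic Press, 1978).
19. E. Dueñez, Commun. Math. Phys. **244**, 29 (2004); N. Katz and P. Sarnak, *Random Matrices, Frobenius Eigenvalues, and Monodromy* (AMS, 1999).
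20. E. Meckes, *The Random Matrix Theory of the Classical Compact Groups* (Cambridge, 2019).
21. M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004); P. J. Forrester, *Log-Gases and Random Matrices* (Princeton, 2010).
22. L. Dumaz and M. Malvy, arXiv:2603.15289; T. Assiotis and K. Suzuki, arXiv:2610.10849.
23. O. Costin and J. L. Lebowitz, Phys. Rev. Lett. **75**, 69 (1995).
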